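\documentclass[reqno]{amsart}
\usepackage{mathpazo}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\BrSys}{\mathsf{BrSys}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}

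\begin{document}

\title[Constant YBOs and Braided Tensor Categories]{Constant Yang--Baxter Operators and Braided Tensor Categories:\\ Duals for Free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braided tensor categories are the standard source of braid group representations. The usual passage from a constant Yang--Baxter operator to such a category requires skew-invertibility, which fails even for the identity matrix. We show that no hypothesis is needed: for every invertible solution there is an object of a rigid abelian braided tensor category whose braid representations have exactly the same kernels. More generally, we characterise the braided systems that come from tensor categories of moderate growth.

We also show that the kernels very nearly determine the representations. Two solutions with the same kernels have the same indecomposable summands on any number of strands, and in each rank only finitely many $\infty$-equivalence classes share given kernels. Consequently each solution $R$ has a number $m(R)$ such that $R$ and $S$ are $\infty$-equivalent once they are equivalent on up to $\max(m(R),m(S))$ strands. Neither semisimplicity nor unitarity is assumed anywhere.
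\end{abstract}

\maketitle
\tableofcontents

\section{A Kernel of Truth}

Anyone hoping to classify solutions of the constant Yang--Baxter equation soon meets a worry. The best understood solutions come from braided tensor categories, where there is a rich structure theory. A general solution is only a matrix. \emph{How much of the classification problem lies outside the world of tensor categories?}

A Yang--Baxter operator (YBO) of rank $N$ is an invertible $R\in\End(V\ot V)$, with $V=\C^N$, such that $R_1R_2R_1=R_2R_1R_2$, where $R_1=R\ot I$ and $R_2=I\ot R$. It defines representations $\rho^R_n$ of $\C B_n$ on $V^{\ot n}$. Martin and Rowell \cite{MR} compare several notions of equivalence. Two YBOs $R$ and $S$ are
\begin{itemize}
\item \textbf{$m$-equivalent} if $\rho_n^R\cong\rho_n^S$ for all $n\le m$, and \textbf{$\infty$-equivalent} if this holds for all $n$;
\item \textbf{Morita--Schur--Weyl (MSW) equivalent} if $\rho^R_n$ and $\rho^S_n$ have the same indecomposable summands, ignoring multiplicities, for all $n$;
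\item \textbf{$\BrSys$-equivalent} if $\ker\rho_n^R=\ker\rho_n^S$ for all $n$.
\end{itemize}
The last of these remembers only which relations hold among braids. It therefore also lets us compare a YBO with an object of a braided category.

In this article we do the following:
\begin{enumerate}
\item We prove that every YBO is $\BrSys$-equivalent to an object of a rigid abelian braided tensor category over $\C$, and we determine exactly which braided systems come from such categories of moderate growth: Corollary \ref{cor:systems}.
\item We deduce this from an embedding theorem for braided categories over any field, in which no duals of any kind are assumed: Theorem \ref{thm:main}.
\item We show that $\BrSys$-equivalence and MSW equivalence coincide for all YBOs: Theorem \ref{thm:MSW}. In \cite{MR} this is noted in the semisimple case.
\item We show that a $\BrSys$-class contains only finitely many $\infty$-classes of each rank, and obtain a finite test for $\infty$-equivalence without semisimplicity: Theorem \ref{thm:finite}.
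\end{enumerate}
Thus, in each rank, a tensor category and an object determine any YBO up to $\infty$-equivalence and finitely many choices. One limitation should be stated at once. The number of strands in our finite test depends on the operators. We do not prove that it is bounded in terms of the rank alone, which is the question left open in \cite{MR}.

\medskip
For skew-invertible YBOs, (1) is classical \cite{JS,Hayashi}. Unitary YBOs give subfactors of finite index \cite{CL}. The opposite passage, from a braided fusion category to a YBO, is the localisation problem \cite{RW,Galindo}. Our greatest debt is to Etingof and Penneys \cite{EP}, who used a linear relation among permutation braids to prove that non-negligible objects of moderate growth are rigid; see also \cite{McRae}. Those results start from an object already present in the category and show that it is a dual. In the category of a YBO there are no nonzero morphisms between different numbers of strands, so the duals will have to be built.

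\section{One Relation Goes a Long Way}

In this section we fix our language and prove the lemma on which everything else rests.

Throughout, $k$ is a field, equal to $\C$ whenever YBOs or braided systems are discussed. Categories and functors are $k$-linear, tensor products are bilinear, and associators are suppressed. The braiding is written $c$, and the unit object $\one$. We use without comment that $f\ot g$ and $g\ot f$ differ by isomorphisms. In particular the tensor ideal generated by $f$ is spanned by the morphisms $\beta(f\ot 1_T)\alpha$.

\begin{definition}
A braided monoidal category with $\one\neq0$ is
\begin{itemize}
\item \textbf{prime} if $f\ot g\ne0$ whenever $f\neq 0$ and $g\neq0$;
\item \textbf{faithfully prime} \cite{CEO} if $\Hom(Y,Z)\ot_k\Hom(Y',Z')\to\Hom(Y\ot Y',Z\ot Z')$ is always injective;
\item \textbf{moderate} if for each $Y$ there is a $C$ with $\dim\End(Y^{\ot n})\le C^n$ for all $n\geq1$.
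\end{itemize}
A \textbf{tensor category} over $k$ is a rigid abelian monoidal category with $\End(\one)=k$, finite dimensional morphism spaces and objects of finite length.
\end{definition}

\begin{example}\label{ex:K}
A \emph{braided system} \cite{MR} is a sequence of finite dimensional representations $\rho_n$ of $\C B_n$ such that $B_n\subset B_{n+1}$ induces injections $A_n\to A_{n+1}$ of the image algebras. Put $A_0=A_1=\C$. Adding strands on the left is conjugate to adding them on the right, so juxtaposition of braids induces maps
\begin{equation}\label{eq:juxt}
A_m\ot A_n\longrightarrow A_{m+n}.
\end{equation}
We obtain a braided category whose objects are finite direct sums of symbols $X^{\ot n}$, with $\End(X^{\ot n})=A_n$ and no nonzero morphisms between different powers.

For the system of a rank $N$ YBO $R$ we call this category $\K_R$. It is faithfully prime since \eqref{eq:juxt} is the Kronecker product, and moderate since $\dim A_n\le N^{2n}$.
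\end{example}

Put $d_j=\sigma_j\cdots\sigma_1$ and $d_0=1$. The \emph{permutation braids} $\Pi_n\subset B_n$ are defined by $\Pi_1=\{1\}$ and
\[
\Pi_{n+1}=\{d_j(1\ot\pi):0\le j\le n,\ \pi\in\Pi_n\}.
\]
There is exactly one for each permutation. Since $n!$ outgrows every exponential, they are eventually linearly dependent in a moderate category. The first dependence is the useful one.

\begin{lemma}\label{lem:key}
Let $f:Y\to Z$ be a nonzero morphism in an additive braided category. Suppose that for some $m$ the morphisms $f^{\ot m}\pi$, $\pi\in\Pi_m$, are linearly dependent. Then there are a nonzero morphism $h:E\to E'$ and morphisms $v:E\to Y\ot W$ and $u:Z\ot W\to E'$ such that
\begin{equation}\label{eq:key}
f\ot h=(1_Z\ot u)\bigl(c_{Z,Z}(f\ot f)\ot1_W\bigr)(1_Y\ot v).
\end{equation}
In particular there is a $g:Z\ot E\to Y\ot E'$ with
\begin{equation}\label{eq:split}
f\ot h=(f\ot1_{E'})\,g\,(f\ot1_E).
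\end{equation}
\end{lemma}

\begin{proof}
Let $m=n+1$ be minimal; then $n\ge1$. A nontrivial relation has the form $\sum_{j=0}^n d_j(f\ot h_j)=0$, with each $h_j$ in the span of $f^{\ot n}\Pi_n$. By minimality the $h_j$ are not all zero. Let $h=h_i$ be the first nonzero one.

The braid relations give $\sigma_rd_j=d_j\sigma_{r+1}$ for $r<j$. Hence, as in \cite{EP},
\[
d_i^{-1}d_j=(1\ot d_{j-1})\,\sigma_1\,(1\ot d_i^{-1})\qquad(i<j).
\]
Multiplying our relation by $d_i^{-1}$ gives
\[
f\ot h=-\sum_{j>i}(1\ot d_{j-1})\,\sigma_1\,(f\ot d_i^{-1}h_j).
\]
Braids commute with $f^{\ot n}$, so $d_i^{-1}h_j=(f\ot1)v_j$ for some $v_j:Y^{\ot n}\to Y\ot Z^{\ot n-1}$. Take $W=\bigoplus_{j>i}Z^{\ot n-1}$, and let $v$ and $u$ have components $v_j$ and $-d_{j-1}$. This is \eqref{eq:key}. For \eqref{eq:split} take $g=(1_Y\ot u)(c_{Z,Y}\ot1_W)(1_Z\ot v)$.
\end{proof}

For $f=0$, equation \eqref{eq:split} holds with $h=1_\one$. So in an additive moderate category it is available for every $f$.

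\begin{example}
For complex vector spaces with the flip, the first relation says that $\Lambda^{r+1}f=0$, where $r$ is the rank of $f$. Then $h$ is a multiple of $\Lambda^rf$, and \eqref{eq:split} is Cramer's rule. One may think of $h$ in general as a matrix of maximal nonzero minors.
\end{example}

\section{Two Equivalences for the Price of One}

In this section we apply Lemma \ref{lem:key} to the equivalences of \cite{MR}. If $\ker\rho_n^R\subseteq\ker\rho_n^S$ for all $n$, then $S$ defines a monoidal functor $F_S$ from $\K_R$ to vector spaces. It is faithful exactly when $R$ and $S$ are $\BrSys$-equivalent.

Write $M_S$ for the $A_n$-module $F_S(X^{\ot n})$. A presentation of a finite dimensional $A_n$-module $L$ is a matrix $q_L$ over $A_n$, hence a morphism of $\K_R$. Evaluating homomorphisms on the generators identifies
\begin{equation}\label{eq:hom}
\Hom_{A_n}(L,M_S)=\ker F_S(q_L).
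\end{equation}

\subsection{Kernels Know the Indecomposables}
Two faithful modules over a non-semisimple algebra need not have the same indecomposable summands. For YBOs they must, provided the kernels agree on every number of strands.

\begin{theorem}\label{thm:MSW}
Two YBOs, of any ranks, are $\BrSys$-equivalent if and only if they are MSW equivalent.
\end{theorem}

\begin{proof}
The ``if'' part is clear. Suppose that $R$ and $S$ are $\BrSys$-equivalent, and let $F$ be either $F_R$ or $F_S$. We first show that, for morphisms $p,q,f$ of $\K_R$, the truth of
\begin{equation}\label{eq:incl}
Fp\,(\ker Fq)\subseteq\im Ff
\end{equation}
does not depend on $F$.

Apply \eqref{eq:split} to $q$ and set $\kappa=1\ot h-g(q\ot1)$. Then $(q\ot1)\kappa=0$, while $F\kappa(y\ot e)=y\ot Fh(e)$ for $y\in\ker Fq$. Since $F$ is faithful, and in particular $Fh\neq0$, we have
\[
\ker Fq\subseteq\ker Fq'\iff(q'\ot1)\kappa=0\ \text{ in }\K_R.
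\]
So inclusions of kernels do not depend on $F$.

Next apply \eqref{eq:split} to $f$, with new $h:E\to E'$ and $g$, and set $r=1\ot h-(f\ot1)g$. Then $r(f\ot1)=0$. Conversely, if $Fr$ kills $z\ot FE$, then $z\ot\im Fh\subseteq\im Ff\ot FE'$, so $z\in\im Ff$. Thus \eqref{eq:incl} is equivalent to the inclusion of kernels $\ker F(q\ot1_E)\subseteq\ker F(r(p\ot1_E))$, and does not depend on $F$.

Now fix $n$. Let $\iota:M_R\to L=M_S^{\oplus s}$ have as its components a basis of $\Hom_{A_n}(M_R,M_S)$. Choose presentations of $M_R$ and $L$, and let the matrix $p$ express $\iota$ in terms of their generators. By \eqref{eq:hom}, every homomorphism $M_R\to F(X^{\ot n})$ factors through $\iota$ if and only if
\[
F\begin{pmatrix}1\\0\end{pmatrix}(\ker Fq_{M_R})\subseteq\im F\begin{pmatrix}p\\ q_L\end{pmatrix}.
\]
This holds for $F_S$ by construction, hence for $F_R$. So the identity of $M_R$ factors through $\iota$, and $M_R$ is a summand of $M_S^{\oplus s}$. Exchange $R$ and $S$ and apply the Krull--Schmidt theorem.
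\end{proof}

\subsection{Kernels Almost Know the Multiplicities}

\begin{theorem}\label{thm:finite}
(I) Each $\BrSys$-class contains only finitely many $\infty$-classes of YBOs of any given rank.

(II) To each YBO $R$ one can attach $m(R)\in\N$ so that any two YBOs $R$ and $S$ that are $\max(m(R),m(S))$-equivalent are $\infty$-equivalent.
\end{theorem}

\begin{proof}
(I) Fix $R$ and $N$. In the affine variety of rank $N$ YBOs consider the closed subset
\[
\mathcal Z_N(R)=\{S:\ker\rho_n^R\subseteq\ker\rho_n^S\text{ for all }n\}.
\]
Let $f$ be a morphism of $\K_R$, with $h$ and $g$ as in \eqref{eq:split}. Their images under $F_S$ are regular functions of $S\in\mathcal Z_N(R)$. Let $\omega$ be the functional picking out one matrix entry of $F_Sh$. Where this entry is nonzero, put
\[
g_S=(\mathrm{id}\ot\omega)(F_Sg)\,/\,\omega(F_Sh).
\]
Then $F_Sf=(F_Sf)g_S(F_Sf)$, so the rank of $F_Sf$ is the trace of the idempotent $(F_Sf)g_S$. This rank is therefore locally constant on the open set where $F_Sh\ne0$. That set contains every $S$ that is $\BrSys$-equivalent to $R$, and it meets each irreducible component of $\mathcal Z_N(R)$ in a connected set.

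Suppose that $S$ and $S'$ are $\BrSys$-equivalent to $R$ and lie on a common component. Then $F_Sf$ and $F_{S'}f$ have equal rank for all $f$. By \eqref{eq:hom}, $\dim\Hom(L,M_S)=\dim\Hom(L,M_{S'})$ for all finite dimensional $A_n$-modules $L$. A theorem of Auslander (see \cite{Bongartz}) says that these dimensions determine a finite dimensional module up to isomorphism. So $S$ and $S'$ are $\infty$-equivalent. There are finitely many components, which proves (I).

(II) Let $N$ be the rank of $R$. By the Hilbert basis theorem we may choose $m(R)\geq1$ so that the conditions with $n\le m(R)$ define $\mathcal Z_N(R)$. By (I) we may also arrange that $m(R)$-equivalence separates the rank $N$ $\infty$-classes in the $\BrSys$-class of $R$. If $R$ and $S$ are $\max(m(R),m(S))$-equivalent, then they have the same rank, $S\in\mathcal Z_N(R)$ and $R\in\mathcal Z_N(S)$. Hence they are $\BrSys$-equivalent, and so $\infty$-equivalent.
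\end{proof}

\begin{example}
``Finitely many'' cannot be improved to ``one''. Consider the rank $4$ involutive solutions of \cite{LPW} labelled by $([3,1],\varnothing)$ and $([2,2],\varnothing)$. The irreducible representation $\lambda$ of the symmetric group occurs in them with multiplicities given by the Schur polynomial values $s_\lambda(3,1)$ and $s_\lambda(2,2)$. Both are nonzero exactly when $\lambda$ has at most two rows, so the kernels agree. The two operators have traces $10$ and $8$.
\end{example}

\section{Duals Out of Thin Air}

In this section we state the embedding theorem and construct the duals. The abelian structure is left for \S\ref{s:abelian}.

\begin{theorem}\label{thm:main}
Let $\K$ be a small additive braided category over $k$ that is prime and moderate. Then there are a field $k'\supseteq k$, a moderate braided tensor category $\cC$ over $k'$, and a faithful braided monoidal functor $\K\to\cC$. If $\K$ is faithfully prime then $k'=k$.
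\end{theorem}

A nonzero object $X$ of a braided tensor category gives a braided system, with $B_n$ acting on $\End(X^{\ot n})$ by composition. As for YBOs, two systems are $\BrSys$-equivalent if they have the same kernels.

\begin{corollary}\label{cor:systems}
A braided system is $\BrSys$-equivalent to that of a nonzero object in a moderate braided tensor category over $\C$ if and only if $\dim A_n$ grows at most exponentially and the maps \eqref{eq:juxt} are all injective. In particular, every YBO $R$ is $\BrSys$-equivalent to an object $X_R$ of such a category $\cC_R$.
\end{corollary}

\begin{proof}
The two conditions make the category of Example \ref{ex:K} moderate and faithfully prime, so Theorem \ref{thm:main} applies. They are necessary because tensor categories are faithfully prime \cite[Proposition 2.1.3]{CEO}.
\end{proof}

Our construction of $\cC$ depends only on $\K$. The pair $(\cC_R,X_R)$ is therefore a complete invariant of the $\BrSys$-class of $R$, and by Theorem \ref{thm:MSW} of its MSW class.

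\begin{example}
The obvious candidate for the dual of $X_R$ is $V^*$. For it to serve, the map $V^*\ot V\to V\ot V^*$ obtained by bending two legs of $R$ must be invertible; this is skew-invertibility. The rank of that map is the least number of terms in an expression $R=\sum a_i\ot b_i$. For $R=I$ it is $1$. For the Ising solution
\[
\tfrac1{\sqrt2}\left(I\ot I+\begin{bmatrix}0&1\\-1&0\end{bmatrix}\ot\begin{bmatrix}0&1\\1&0\end{bmatrix}\right)
\]
it is $2$, where $4$ is needed. In such cases $F_R$ cannot extend to a monoidal functor on $\cC_R$.
\end{example}

The rest of this section proves the following. Here and below, $\K$ is as in Theorem \ref{thm:main} unless we say otherwise.

\begin{proposition}\label{pr:rigid}
There is a small rigid prime braided category $\T$, containing $\K$ as a braided subcategory, such that:
\begin{enumerate}
\item[(i)] any finitely many parallel morphisms of $\T$ are carried into $\K$ by one injective operation of the form $f\mapsto\beta(f\ot1_T)\alpha$;
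\item[(ii)] for each object $T$ of $\T$ there is a nonzero $a$ in $\K$ such that $1_T\ot a$ factors through an object of $\K$.
\end{enumerate}
\end{proposition}

\subsection{Fractions}
We first need to divide by nonzero morphisms. What follows is a braided relative of the Martindale ring of quotients, and of O'Sullivan's fractional closure \cite{OS}. In this subsection $\K$ is any small prime braided category.

A \textbf{fraction} $\phi:Y\to Z$ consists of a nonzero tensor ideal $I$ and morphisms $\phi_a:Y\ot E\to Z\ot E'$, depending linearly on $a\in I(E,E')$, such that
\[
\phi_{bab'}=(1\ot b)\phi_a(1\ot b'),\qquad\phi_{a\ot b}=\phi_a\ot b
\]
for all morphisms $b,b'$. We identify fractions that agree on some nonzero tensor ideal. This makes sense because, by primeness, nonzero tensor ideals have nonzero intersection. For $a,b\in I$ the morphisms $\phi_a\ot b=\phi_{a\ot b}$ and $\phi_b\ot a=\phi_{b\ot a}$ differ by isomorphisms. Hence \emph{a fraction is determined by its value at a single nonzero $a$}.

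\begin{lemma}\label{lem:frac}
Fractions are the morphisms of a prime braided category $\widehat\K$ with the same objects as $\K$. It contains $\K$ via $f_a=f\ot a$, and in it $\phi\ot a=\phi_a$.
\end{lemma}

\begin{proof}
Let $\phi,\phi'$ be defined on $I,I'$. The span $I'I$ of all composites is a nonzero tensor ideal, since it contains every $a'\ot a$. When $\phi'$ and $\phi$ are composable, put $(\phi'\phi)_{\sum a_i'a_i}=\sum\phi'_{a'_i}\phi_{a_i}$. This is well defined: if $\sum a_i'a_i=0$ and $0\neq b\in I'$, then
\[
\Bigl(\sum\phi'_{a_i'}\phi_{a_i}\Bigr)\ot b=\phi'_{1\ot b}\,\phi_{(\sum a_i'a_i)\ot1}=0.
\]
Composition is clearly associative. Define
\[
(1_W\ot\phi)_a=1_W\ot\phi_a,\qquad(\phi\ot1_W)_a=\phi_{1_W\ot a}.
\]
These operations are functorial and associative. The fractions $(\phi\ot1)(1\ot\phi')$ and $(1\ot\phi')(\phi\ot1)$ both take the value $\phi_{\phi'_{a'}\ot a}$ at $a'\ot a$, so they are equal, and $\widehat\K$ is monoidal.

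Let $s_U:W\ot U\to U\ot W$ denote either $c_{W,U}$ or $c_{U,W}^{-1}$. Since $1_W\ot a=s_{E'}^{-1}(a\ot1_W)s_E$, we have
\[
\phi_{1_W\ot a}(s_Y\ot1)=(1\ot s_{E'}^{-1})(\phi_a\ot1_W)s_{Y\ot E}=(s_Z\ot1)(1_W\ot\phi_a).
\]
So $c$ is natural for fractions in both variables. Finally $(\phi\ot a)_b=\phi_{a\ot b}=\phi_a\ot b$, so $\phi\ot a=\phi_a$. Primeness follows by clearing denominators.
\end{proof}

\subsection{Partial Traces}
Next we close up a strand without having a dual. The idea is that the morphism $h$ of Lemma \ref{lem:key} absorbs traces, much as alternating polynomials do in the Razmyslov--Zubrilin theory of polynomial identities \cite{KKR}.

A \textbf{relay} for an object $X$ consists of $a:E\to E'$, $v:E\to X\ot W$ and $u:X\ot W\to E'$ such that the operation
\[
t(\psi)=(1_Z\ot u)(\psi\ot1_W)(1_Y\ot v),\qquad\psi:Y\ot X\to Z\ot X,
\]
satisfies $t(c_{X,X})=1_X\ot a$.

\begin{lemma}\label{lem:trace}
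In a small additive prime braided category, suppose that $X$ has a relay with $a\neq0$. Then for each $\psi$ there is a fraction $\Tr\psi:Y\to Z$ such that $\Tr\psi\ot a=t(\psi)$ for every relay.
\end{lemma}

\begin{proof}
Take two relays, indexed by $1$ and $2$. We claim that
\begin{equation}\label{eq:swap}
(1_Z\ot c_{E_1',E_2'})(t_1(\psi)\ot a_2)=(t_2(\psi)\ot a_1)(1_Y\ot c_{E_1,E_2}).
\end{equation}
Put
\begin{align*}
v_{12}&=(1\ot c_{W_1,X}\ot1)(v_1\ot v_2),&u_{12}&=(u_1\ot u_2)(1\ot c_{W_1,X}^{-1}\ot1),\\
v_{21}&=(1\ot c_{X,W_2}^{-1}\ot1)(v_2\ot v_1),&u_{21}&=(u_2\ot u_1)(1\ot c_{X,W_2}\ot1).
\end{align*}
For $\xi:Y\ot X\ot X\to Z\ot X\ot X$ let $t_{ij}(\xi)=(1\ot u_{ij})(\xi\ot1)(1\ot v_{ij})$. The hexagon identities give
\[
v_{21}c_{E_1,E_2}=(c_{X,X}\ot c_{W_1,W_2})v_{12},\qquad c_{E_1',E_2'}u_{12}=u_{21}(c_{X,X}\ot c_{W_1,W_2}).
\]
For $\xi=(\psi\ot1)(1\ot c_{X,X})$ and $\xi'=(1\ot c_{X,X})(\psi\ot1)$ it follows that
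\[
(1\ot c_{E_1',E_2'})\,t_{12}(\xi)=t_{21}(\xi')\,(1\ot c_{E_1,E_2}).
\]
To compute $t_{12}(\xi)$, insert $c_{W_1,W_2}^{-1}c_{W_1,W_2}$ beside $\xi$ and use naturality. The result is
\[
(1\ot u_1\ot1)(1\ot c^{-1}_{W_1,E_2'})(t_2(\xi)\ot1_{W_1})(1\ot c_{W_1,E_2})(1\ot v_1\ot1).
\]
The relay condition gives $t_2(\xi)=\psi\ot a_2$, so $t_{12}(\xi)=t_1(\psi)\ot a_2$. In the same way $t_1(\xi')=\psi\ot a_1$ gives $t_{21}(\xi')=t_2(\psi)\ot a_1$. This proves \eqref{eq:swap}.

Taking $a_2\ne0$, we see that $t_1(\psi)$ depends only on $a_1$ and $\psi$. Relays can be added, using $W_1\oplus W_2$. They can also be composed with arbitrary morphisms and tensored on the right with them, and $t(\psi)$ transforms accordingly. So the morphisms $a$ that occur in relays form a nonzero tensor ideal, and $a\mapsto t(\psi)$ is a fraction.
\end{proof}

Return to the category $\K$ of Theorem \ref{thm:main}. Lemma \ref{lem:key} with $f=1_X$ gives each object a relay $(h,v,u)$ with $h\ne0$; for $X=0$ this is trivial. Let $\K'$ be the union of the chain $\K\subseteq\widehat\K\subseteq\cdots$ obtained by iterating Lemma \ref{lem:frac}. It is prime. By induction, each of its morphisms lands in $\K$ after tensoring with some nonzero morphism of $\K$.

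By Lemma \ref{lem:trace}, each $\psi:Y\ot X\to Z\ot X$ in $\K'$ has a unique $\Tr\psi$ in $\K'$ with $\Tr\psi\ot h=t(\psi)$. Cancelling $h$ we find
\begin{equation}\label{eq:tr}
\begin{gathered}
\Tr\bigl((f\ot1)\psi(g\ot1)\bigr)=f(\Tr\psi)g,\\
\Tr(1\ot\psi)=1\ot\Tr\psi,\qquad\Tr c_{X,X}=1_X.
\end{gathered}
\end{equation}
We also have
\begin{equation}\label{eq:super}
\Tr\psi\ot1_X=\Tr\bigl((1_Z\ot c_{X,X}^{-1})(\psi\ot1_X)(1_Y\ot c_{X,X})\bigr).
\end{equation}
Indeed, by naturality the argument on the right is $(c_{X,Z}\ot1)(1_X\ot\psi)(c_{X,Y}^{-1}\ot1)$, and \eqref{eq:tr} applies.

\subsection{Duals}
Joyal, Street and Verity \cite{JSV} showed how to turn traces into duals. Our traces need not satisfy their axioms, which involve a twist, so we argue directly.

Let $\T_0$ be the monoidal category obtained from $\K'$ by freely adjoining, for each object $X$, an object $X^*$ with maps $\ev:X^*\ot X\to\one$ and $\coev:\one\to X\ot X^*$ satisfying the zig-zag identities. Its objects are words. The \emph{mate} of $s:W\ot X\to X\ot W$ is
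\[
s^\flat=(\ev\ot1\ot1)(1\ot s\ot1)(1\ot1\ot\coev):X^*\ot W\to W\ot X^*.
\]
Let $\Sigma$ consist of all $1_U\ot s^\flat\ot1_{U'}$, where $U,U'$ are words and $s$ is $c_{Y,X}$ or $c_{X,Y}^{-1}$ with $X,Y\in\K'$. Let $\T_1$ be the linear category obtained by inverting $\Sigma$. It is monoidal, since $\Sigma$ is closed under tensoring with objects. The next lemma is standard, cf.\ \cite{JS}.

\begin{lemma}
The braiding of $\K'$ extends to $\T_1$. Hence $\T_1$ is rigid.
\end{lemma}

\begin{proof}
Put $c_{Y,X^*}=(c_{Y,X}^\flat)^{-1}$, $c_{X^*,Y}=(c_{X,Y}^{-1})^\flat$ and $c_{X^*,Y^*}=(c_{X,Y})^*$. Extend to words by the hexagon identities. This is consistent because taking mates is compatible with tensor products in $W$.

For $Y\in\K'$ the zig-zag identities show that $c_{Y,-}$ and $c_{-,Y}$ are natural for $\ev$ and $\coev$. They are therefore natural on all of $\T_1$. For every word $W$ we have
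\[
c_{X^*,W}=(c_{X,W}^{-1})^\flat,\qquad c_{W,X^*}^{-1}=(c_{W,X})^\flat.
\]
It suffices to check this on letters, and for $W=Y^*$ it holds because a double mate is a transpose. So $c_{X^*,-}$ and $c_{-,X^*}$ are natural too. Finally, duals in a braided category are two-sided.
\end{proof}

The real issue is whether anything has survived.

\begin{lemma}\label{lem:faithful}
The functor $\K'\to\T_1$ is faithful. If $f$ is a morphism of $\T_1$ between objects of $\K'$, then $a\ot f$ lies in $\K'$ for some nonzero $a$ in $\K'$.
\end{lemma}

\begin{proof}
\emph{Step 1: an action of $\T_0$.} Let $\cP\supseteq\K'$ be the category of linear presheaves on $\K'$. Day convolution extends the braided structure to $\cP$, preserving colimits in each variable. The functor $-\ot X$ has the right adjoint $D_XM=M(-\ot X)$, which also preserves colimits. Letting $X$ and $X^*$ act by these two functors gives a right action of $\T_0$ on $\cP$. Write $\Phi_U$ for the action of a word $U$.

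Fix $X$ and write $D=D_X$. Let
\[
\tau_{L,M}:L\ot DM\to D(L\ot M)
\]
be adjoint to $1_L$ tensored with the counit. Let $s_U:Y\ot U\to U\ot Y$ denote either $c_{Y,U}$ or $c_{U,Y}^{-1}$. By naturality of $s$ for the counit, the mate $s_X^\flat$ acts at $M$ as $D(s_M)\,\tau_{Y,M}\,s_{DM}^{-1}$. So both kinds of mate act as $\tau$, up to isomorphisms.

\medskip\noindent
\emph{Step 2: $\tau$ is nearly invertible.} Apply Lemma \ref{lem:key} to $1_X$, with the tensor product reversed and the braiding inverted. We get a nonzero $h':E\to E'$, together with $v':E\to W\ot X$ and $u':W\ot X\to E'$, such that
\begin{equation}\label{eq:mirror}
(u'\ot1_X)(1_W\ot c_{X,X}^{-1})(v'\ot1_X)=h'\ot1_X.
\end{equation}
Let $\tilde u:W\to DE'$ be adjoint to $u'$. For $L\in\K'$ define $\delta_L:D(L\ot E)\to L\ot DE'$ on an element $\varphi:Y\ot X\to L\ot E$ by
\[
\delta_L(\varphi)=(1_L\ot\tilde u)\Tr\bigl((1_L\ot v')\varphi\bigr).
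\]
By \eqref{eq:tr} this is natural in $Y$ and $L$. By \eqref{eq:tr}, \eqref{eq:super} and \eqref{eq:mirror},
\begin{align*}
\tau_{L,E'}\delta_L(\varphi)&=(1\ot u')\bigl(\Tr((1\ot v')\varphi)\ot1_X\bigr)\\
&=\Tr\bigl(((1\ot h')\varphi\ot1_X)(1_Y\ot c_{X,X})\bigr)=(1\ot h')\varphi.
\end{align*}
This gives the first of the identities
\begin{equation}\label{eq:delta}
\tau_{L,E'}\,\delta_L=D(1_L\ot h'),\qquad\delta_{L\ot M}\,\tau_{L,M\ot E}=1_L\ot\delta_M.
\end{equation}
The second, for $L,M\in\K'$, follows from $\Tr(1\ot\psi)=1\ot\Tr\psi$. All the functors involved preserve colimits in $L$ and $M$, so $\delta$ and \eqref{eq:delta} extend to all presheaves. Then $\delta'=(1_L\ot\tau_{M,E'})\delta_{L\ot M}$ satisfies
\begin{equation}\label{eq:near}
\tau_{L,M\ot E'}\,\delta'=D(1_{L\ot M}\ot h'),\qquad\delta'\,\tau_{L,M\ot E}=1_L\ot D(1_M\ot h').
\end{equation}

\medskip\noindent
\emph{Step 3: discarding the error.} Call a functor $G:\cP\to\cP$ \emph{null} if there is a nonzero $a$ in $\K'$ with $G(1_M\ot a)=0$ for all $M$. If $G$ is null then so is $G\circ(-\ot X)$, by the braiding. So is $G\circ D$, because $D(1_M\ot a\ot h')$ factors through $1_M\ot a\ot1_{DE'}$ by \eqref{eq:delta}. Hence $G\circ\Phi_U$ is null for every word $U$.

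Applying $\Phi_{U'}$ to \eqref{eq:near} shows that the kernel and cokernel of $\Phi_{U'}(\tau_{Y,-})$ are null. Precomposing with $\Phi_U$, we conclude that every element of $\Sigma$ acts with null kernel and null cokernel.

Consider the abelian category of functors $\K'\to\cP$. Those that kill some nonzero tensor ideal form a Serre subcategory; for extensions use the ideal $I'I$. This subcategory contains the restrictions of all null functors. Let $\mathcal A$ be the quotient. Then $U\mapsto\Phi_U|_{\K'}$ inverts $\Sigma$, and so defines a functor $\Phi:\T_1\to\mathcal A$.

If $f$ lies in $\K'$ and $\Phi(f)=0$, then the functor $E\mapsto\im(1_E\ot f)$ kills some nonzero $a$. Thus $a\ot f=0$, and $f=0$. This proves faithfulness.

\medskip\noindent
\emph{Step 4: denominators.} For $T\in\T_1$ let $\underline T\in\cP$ be the restriction of $\T_1(-,T)$. There is a canonical map $\underline T\ot X\to\underline{T\ot X}$, and duality identifies $D_X\underline T$ with $\underline{T\ot X^*}$. These maps carry the unit and counit of our adjunction to $\coev$ and $\ev$. Iterating them, starting from $E\to\underline E$, gives maps
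\[
\kappa_U:\Phi_U(E)\to\underline{E\ot U},
\]
natural in $E\in\K'$ and $U\in\T_0$. In $\mathcal A$ they are then natural in $U\in\T_1$.

So for $f:Y\to Z$ as in the statement, the composite $\Phi_Y\to\coker\kappa_Z$ of $\kappa_Y$ with the map induced by $f$ vanishes in $\mathcal A$. Its image therefore kills some nonzero $a:E\to E'$. That image contains the class of $1_E\ot f$. Hence $a\ot f$ is in the image of $\kappa_Z$, that is, it lies in $\K'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:rigid}]
The morphisms $f$ with $f\ot a=0$ for some nonzero $a$ in $\K$ form a tensor ideal of $\T_1$. Let $\T$ be the quotient. By Lemma \ref{lem:faithful} it contains $\K$. Tensoring with a nonzero morphism of $\K$ is injective on morphisms of $\T$.

Every word is isomorphic to some $Y\ot Z^*$ with $Y,Z\in\K$. Transposing the starred factors is a bijective operation of the form required in (i), and it produces morphisms between objects of $\K$. By Lemma \ref{lem:faithful} and the construction of $\K'$, tensoring with a nonzero morphism of $\K$ then carries any finitely many of them into $\K$. This proves (i). In particular every nonzero tensor ideal of $\T$ contains a nonzero morphism of $\K$, so $\T$ is prime.

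For (ii) it suffices to treat $T=X^*$. Take a relay $(h,v,u)$ in $\K$ with $h\ne0$. Put $\eta=c_{X^*,X}^{-1}\coev$ and $u^\dagger=(1_{X^*}\ot u)(\eta\ot1_W)$. Tensor the relay condition on the left with $X^*$, precompose with $\eta\ot1_E$ and postcompose with $c_{X^*,X}\ot1_{E'}$. Since $c_{X^*\ot X,X}(\eta\ot1)=1\ot\eta$, we get $\coev\ot h=(1_X\ot u^\dagger)v$. Transposing,
\[
1_{X^*}\ot h=u^\dagger\,(\ev\ot1_W)(1_{X^*}\ot v),
\]
which factors through $W$.
\end{proof}

\section{Abelian at No Extra Charge}\label{s:abelian}

In this section we finish the proof of Theorem \ref{thm:main}, using Lemma \ref{lem:key} a second time. That morphisms which split after tensoring lead to an abelian envelope is a principle from \cite{BEO,Coulembier}. Rigid symmetric categories in characteristic zero are treated in \cite{OS}, and further rigid cases in \cite{CEO}.

\subsection{An Ambient Category}
Consider the linear presheaves on $\T$, with Day convolution. Objects of $\T$ are dualisable, so tensoring with them is exact. Call a presheaf $M$ \emph{torsion} if $1_M\ot a=0$ for some nonzero $a$ in $\T$. Torsion presheaves form a Serre subcategory; for extensions use $a\ot a'$. Let $\cQ$ be the quotient.

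Any presheaf $L$ has a resolution $P_\bullet$ by direct sums of objects of $\T$. If $M$ is torsion then so is each $P_i\ot M$, and hence each $\mathrm{Tor}_i(L,M)=H_i(P_\bullet\ot M)$. By the long exact sequence, $L\ot-$ preserves the class of maps with torsion kernel and cokernel. So $\cQ$ is an abelian braided category with right exact tensor product.

Since $\T$ is prime, its objects have no nonzero torsion subpresheaves. In particular $\T\to\cQ$ is faithful. A nonzero subpresheaf $J\subseteq\one$ contains some nonzero $e:T\to\one$, and $1_{\one/J}\ot e=0$. So $\one$ is simple in $\cQ$, and $k'=\End_\cQ(\one)$ is a field. We need two more facts.
\begin{enumerate}
\item[(a)] \emph{For each nonzero $e:U\to\one$ in $\cQ$ there is an $\alpha:T\to U$ such that $e\alpha$ is a nonzero morphism of $\T$.} Indeed, $e$ is represented by a nonzero map from a subpresheaf $U'\subseteq U$ to $\one$, and this map is nonzero on some $T\to U'$. Note that $\alpha$ is a map of presheaves, so it lies in $\T$ if $U$ does.
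\item[(b)] \emph{If $h:E\to E'$ is a nonzero morphism between dualisable objects, then $\phi\ot h\ne0$ for every nonzero $\phi$ in $\cQ$.} Indeed, the transpose $e:E\ot E'^*\to\one$ is an epimorphism, so $\phi\ot e=\phi\circ(1\ot e)$ is nonzero.
\end{enumerate}

\subsection{The Tensor Category}
Let $\cC\subseteq\cQ$ be the full subcategory of dualisable objects $Y$ such that, for some nonzero $a$ in $\K$, the morphism $1_Y\ot a$ factors through an object of $\K$. It is closed under $\oplus$ and $\ot$, and it contains $\T$ by Proposition \ref{pr:rigid}(ii).

\begin{lemma}\label{lem:member}
The category $\cC$ is closed under duals. Suppose that $Y\in\cQ$ is dualisable and that $1_Y\ot h$ factors through an object $Z$ of $\cC$, for some nonzero $h$ in $\cC$. Then $Y\in\cC$.
\end{lemma}

\begin{proof}
First let $h$ lie in $\T$. By Proposition \ref{pr:rigid}(i), some nonzero $a=\beta(h\ot1_T)\alpha$ lies in $\K$, and $1_Y\ot a$ factors through $Z\ot T\in\cC$. After tensoring with a further nonzero morphism of $\K$, it factors through an object of $\K$. So $Y\in\cC$.

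If $1_Y\ot a$ factors through $K\in\K$, then $1_{Y^*}\ot a^*$ factors through $K^*\in\T$. The case just proved therefore gives closure under duals.

For general $h:E\to E'$, apply (a) to its transpose. This yields a nonzero $a$ in $\T$ such that $1_Y\ot a$ factors through $Z\ot E'^*\in\cC$, and we are back in the first case.
\end{proof}

\begin{lemma}\label{lem:ker}
The category $\cC$ is closed under kernels and cokernels in $\cQ$.
\end{lemma}

\begin{proof}
Let $f:Y\to Z$ be nonzero in $\cC$, with kernel $i:L\to Y$. For some nonzero $a$ in $\K$ the nonzero morphism $f\ot a$ factors through an object of $\K$. Since $\K$ is moderate, Lemma \ref{lem:key} applies to $f\ot a$ in $\cC$. Absorbing $a$ into $h$ and $g$, we obtain \eqref{eq:split} for $f$ itself, with $h:E\to E'$ nonzero in $\cC$.

The morphism $1_Y\ot h-g(f\ot1)$ is killed by $f\ot1_{E'}$, so it factors through $L\ot E'$. Thus there is an $r:Y\ot E\to L\ot E'$ with
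\begin{equation}\label{eq:homotopy}
1_Y\ot h=(i\ot1)r+g(f\ot1),\qquad1_L\ot h=r(i\ot1).
\end{equation}
For any $M\in\cQ$ consider the complex
\[
0\to M\ot L\to M\ot Y\to M\ot Z.
\]
Let $H$ be its homology at $M\ot L$ or at $M\ot Y$. Tensoring with $E$ or $E'$ is exact, so \eqref{eq:homotopy} gives $1_H\ot h=0$. By (b), $H=0$.

Put $L'=\coker(f^*:Z^*\to Y^*)$. Evaluation induces a pairing $\epsilon:L\ot L'\to\one$. By the exactness just proved and the right exactness of $\ot$,
\[
\Hom(M',M\ot L)\to\Hom(M'\ot L',M),\qquad\phi\mapsto(1\ot\epsilon)(\phi\ot1),
\]
is bijective for all $M,M'$: both sides are the kernel of $\Hom(M',M\ot Y)\to\Hom(M',M\ot Z)$. The preimage of $1_{L'}$ is a map $\one\to L'\ot L$. It satisfies one zig-zag identity by construction and the other by injectivity. So $L$ and $L'$ are dual.

By \eqref{eq:homotopy} and Lemma \ref{lem:member}, both $L$ and $L'$ lie in $\cC$. Applying this to $f^*$ gives $\coker f\in\cC$.
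\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We now have a faithful braided functor from $\K$ to a rigid abelian braided category $\cC$ with simple unit and $\End(\one)=k'$.

To bound lengths we use an argument familiar from symmetric tensor categories. Let $K\in\K$ satisfy $\dim_k\End_\K(K^{\ot n})\le C^n$, and let $K_0\subsetneq\dots\subsetneq K_\ell$ be subobjects of $K$ in $\cC$. The map $p_{ij}:K_i\to K/K_{j-1}$ is nonzero exactly when $i\ge j$. Fix a permutation $w$ of $\{1,\dots,\ell\}$. Restrict endomorphisms of $K^{\ot\ell}$ to $K_1\ot\dots\ot K_\ell$, and project the factor in position $w(j)$ of the target to $K/K_{j-1}$. The permutation braid of $w'$ becomes $\bigotimes_ip_{i,w^{-1}w'(i)}$, up to an isomorphism. By (b) this is nonzero exactly when $w'=w$. So the permutation braids are linearly independent, $\ell!\le C^\ell$, and $\ell\le3C$.

If $1_Y\ot a$ factors through $K$ with $a\neq0$, then $Y\ot\im a$ is a subquotient of $K$. Tensoring with $\im a$ is exact and faithful, so $Y$ has length at most $3C$. Replacing $K$ by $K^{\ot n}$, we see that $Y^{\ot n}$ has length at most $3C^n$. Since $\dim_{k'}\Hom(Y,Z)$ is at most the length of $Z\ot Y^*$, the category $\cC$ is a moderate tensor category over $k'$.

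Finally suppose that $\K$ is faithfully prime, and let $0\ne\lambda\in k'$. By (a) there is a nonzero $e$ in $\T$ with $\lambda e$ in $\T$. Applying Proposition \ref{pr:rigid}(i) to $e$ and $\lambda e$ gives a nonzero $a$ in $\K$ with $b=\lambda a$ in $\K$. Then $a\ot b=b\ot a$, so $a$ and $b$ are proportional over $k$. Hence $\lambda\in k$.
\end{proof}

\end{document}
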